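\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbf{C}}
\newcommand{\OC}{\overline{\mathbf{C}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\db}{\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\kap}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\large On Mergelyan's theorem for polynomials with varying weights}\\[3ex]
{\bf Abstract}
\end{center}

Let $E$ be a compact set in the plane with connected complement, and let $W\in A(E)$ have no zeros. Pritsker and Varga asked when every function in $A(E)$ is a uniform limit of weighted polynomials $W^nP_n$, $\deg P_n\le n$. We answer this question for all $W$ if $E$ is uniformly perfect, and for all $E$ if $W$ is analytic near $E$. For a system of quasidisks and quasiconformal arcs the answer is expressed through symmetric homeomorphisms.

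\section{Introduction and main results}

Let $E\subset\C$ be a compact set whose complement $\Om:=\OC\setminus E$ is connected. We write $A(E)$ for the algebra of functions continuous on $E$ and analytic in its interior, $\bP_n$ for the polynomials of degree at most $n$, and $\|\cdot\|_S$ for the supremum norm on a set $S$.

By Mergelyan's theorem, polynomials are dense in $A(E)$. Fix a weight $W\in A(E)$ without zeros. Since $\Om$ is connected, $W=e^{-F}$ with $F\in A(E)$. We call $f\in A(E)$ \emph{approximable} if there are $P_n\in\bP_n$ with
\begin{equation}\label{1.1}
\|f-W^nP_n\|_E\to0\quad\mbox{as }n\to\infty .
\end{equation}
The pair $(E,W)$ has the \emph{Mergelyan property} if every $f\in A(E)$ is approximable.

For positive weights on the real line, (\ref{1.1}) has been studied in detail (see \cite{tot}, \cite[Chapter VI]{saftot}, \cite{kui}, \cite{totvar}). Pritsker and Varga \cite{pv} solved the corresponding problem of locally uniform approximation on open sets, and posed the problem of finding a necessary and sufficient condition for the Mergelyan property. Pritsker \cite{pri} studied the algebraic structure of the set of approximable functions. Charpentier, Levenberg and Wielonsky \cite{clw} found the rate of approximation on compact subsets of the open sets of \cite{pv}. To our knowledge, no criterion for general complex weights was known, even for a disk or an interval.

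Let the logarithmic capacity $\kap(E)$ be positive. Put $u:=\re F$ on $E$. In $\Om$, let $u$ be the sum of the Green function $g_\Om$ with pole at $\infty$ and the solution of the Dirichlet problem with boundary values $\re F$. The maximum principle gives
\begin{equation}\label{1.2}
|P(z)|\le\|W^nP\|_E\,e^{nu(z)},\quad P\in\bP_n,\ z\in\C .
\end{equation}

The set $E$ is \emph{uniformly perfect} (see \cite{pom}) if $\diam(E)>0$ and, for some $c>0$, it meets every annulus $\{z:cr\le|z-\z|\le r\}$ with $\z\in E$ and $0<r<\diam(E)$. All finite unions of nondegenerate continua are uniformly perfect, and so are the self-similar Cantor sets. For such sets $\Om$ is regular and $u$ is continuous in $\C$.

For regular $\Om$, a continuous extension of $F$ to a compact neighborhood $U$ of $E$ will be called \emph{positive} if
\[
g:=u-\re F>0\quad\mbox{on }U\setminus E .
\]
For small $s>0$ the sets $G_s:=\{z\in U:g(z)<s\}$ are then open, and they shrink to $E$. Let
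\[
\delta(s):=\inf\{\|F-H\|_{G_s}:\ H\mbox{ is analytic in }G_s\}.
\]

\begin{theorem}\label{th1}
Let $E$ be uniformly perfect. The following conditions are equivalent:

(i) $(E,W)$ has the Mergelyan property;

(ii) the constant $1$ is approximable;

(iii) $F$ has a positive extension with $\delta(s)=o(s)$ as $s\to0$.
\end{theorem}

For analytic weights nothing has to be assumed about $E$.

\begin{theorem}\label{th2}
Let $W$ be analytic in a neighborhood of $E$. Then $(E,W)$ has the Mergelyan property if and only if either $\kap(E)=0$, or
\begin{equation}\label{1.3}
u+\log|W|>0\quad\mbox{in }U\setminus E
\end{equation}
for some neighborhood $U$ of $E$. In this case the property also holds on a compact neighborhood of $E$.
\end{theorem}

The sufficiency here is close to the theorem of \cite{pv}; the main point is the necessity.

Condition (iii) becomes explicit when $E$ is a finite union of disjoint closed quasidisks and quasiconformal arcs, that is, of images of a closed disk or a segment under quasiconformal maps of $\C$. Let $K$ be a component of $E$. Let $\psi$ map $\{|w|>1\}$ conformally onto $\C\setminus K$ with $\psi(\infty)=\infty$, and put $\Theta(\xi):=\psi(e^\xi)$. In a narrow strip $0<\re\xi<x_0$ choose an analytic function $L$ with $\re L=u\circ\Theta$. For almost all $\theta$ define
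\[
\eta_K(\theta):=\lim_{x\to0+}\im L(x+i\theta)-\im F(\psi(e^{i\theta})).
\]
If $E=K$, then up to a constant
\[
\eta_K(\theta)=\theta-\tilde q(\theta)-\im F(\psi(e^{i\theta})),
\]
where $\tilde q$ is the conjugate function of $q(\theta):=\re F(\psi(e^{i\theta}))$. Following \cite{garsul}, a continuous strictly increasing function $\eta$ is \emph{symmetric} if
\begin{equation}\label{1.4}
\frac{\eta(\theta+x)-\eta(\theta)}{\eta(\theta)-\eta(\theta-x)}\to1
\quad\mbox{as }x\to0,\mbox{ uniformly in }\theta .
\end{equation}

\begin{theorem}\label{th3}
Let $E$ be a finite union of disjoint closed quasidisks and quasiconformal arcs. Then $(E,W)$ has the Mergelyan property if and only if $u$ is subharmonic in $\C$ and each $\eta_K$ coincides almost everywhere with a symmetric function.
\end{theorem}

If $u$ is subharmonic, its Riesz measure $\mu$ is the equilibrium measure for the weight $|W|$. For the unit disk one has $d\eta_K=2\pi\,d\mu$, so that (\ref{1.4}) compares the masses of adjacent arcs of equal length. Totik and Varj\'u \cite{totvar} showed that a smoothness condition of this kind governs approximation with positive weights on the real line. Theirs is the closest earlier result.

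When (\ref{1.3}) fails, approximable functions may be forced to vanish.

\begin{theorem}\label{th4}
Let $E$ be uniformly perfect, let $W$ be analytic near $E$, and put $g:=u+\log|W|$. Suppose that $z_k\to z_0\in E$, $g(z_k)<0$, and
\[
g(z)\le C|g(z_k)|\quad\mbox{for }|z-z_0|<2|z_k-z_0|,
\]
with $C$ independent of $k$. Then every approximable function vanishes at $z_0$.
\end{theorem}

For the closed Szeg\H{o} domain $\{|ze^{1-z}|\le1,\ |z|\le1\}$ and $W=e^{-z}$ we have $g=\log|ze^{1-z}|$ in $\Om$, and we may take $z_k=1+1/k$. For the loop $\{|4z(1+z)|\le1,\ \re z\ge-1/2\}$ and $W=1+z$ we have $g=\log|4z(1+z)|$ in $\Om$, and we may take $z_k=-1/2-1/k$. In both cases a function which does not vanish at the corner is not approximable. This was conjectured in \cite[after Theorem 3.2]{pvs} and \cite[Section 3]{clw}, respectively.

One case of the Pritsker--Varga problem is not covered by our results: $E$ is not uniformly perfect and, at the same time, $W$ is not analytic near $E$. Condition (iii) is still necessary whenever $\Om$ is regular (Lemma \ref{lem2}), but an example in Section 4 shows that it need not be sufficient.

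The main difficulty in Theorem \ref{th1} is that $o(s)$ leaves no room for a logarithmic loss in a $\db$-estimate. We avoid such a loss by adapting Berndtsson's use of Kato's inequality in the disk \cite{ber}, together with the integration by parts from Wolff's proof of the corona theorem \cite[Chapter VIII]{gar}. In Theorem \ref{th3} we use the Beurling--Ahlfors extension \cite{beuahl} and Dyn'kin's method of pseudoanalytic extension \cite{dyn}. Standard facts of potential theory are taken from \cite{ran}.

Throughout, $B(z,r)$ is the open disk with center $z$ and radius $r$, $d(z,S)$ is the distance from $z$ to $S$, and $d=d(z):=d(z,E)$. Integrals without a specified measure are taken with respect to area. We write $a\preceq b$ if $a\le cb$, where $c$ may depend on $E$, $W$ and the chosen extension of $F$, and $a\asymp b$ if $a\preceq b\preceq a$.

\section{Construction of a positive extension}

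In this section $\kap(E)>0$, the constant $1$ is approximable, and $n$ runs through the powers of $2$. Choose $P_n\in\bP_n$ and positive numbers $\ve_n\downarrow0$ with
\[
\|1-W^nP_n\|_E\le\ve_n\le10^{-5},\quad n\ge n_0 .
\]
Let
\[
b_n:=|P_n|e^{-nu},\qquad V_n:=\{z\in\OC:b_n(z)>e^{-3}\},
\]
where $b_n(\infty)$ is defined by continuity. Applying (\ref{1.2}) to $P_n$ and to $P_{2n}-P_n^2$, we get
\begin{equation}\label{2.1}
b_n\le1+\ve_n,\qquad
|b_{2n}-b_n^2|\le|P_{2n}-P_n^2|e^{-2nu}\le4\ve_n .
\end{equation}

\begin{lemma}\label{lem1}
We have $E\subset V_{2n}\subset V_n$, and every neighborhood of $E$ contains $V_n$ for large $n$. There is $n_1$ such that for $n\ge n_1$ one can find a bounded analytic function $F_n$ on an open set containing $V_{n/2}$ with $e^{nF_n}=P_n$ and
\begin{equation}\label{2.2}
\|F_n-F\|_E\le\frac{2\ve_n}{n},\qquad
\|F_{2n}-F_n\|_{V_n}\le\frac{4e^6\ve_n}{n}.
\end{equation}
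\end{lemma}

\pf{Proof} Clearly $E\subset V_n$. Outside $V_n$, (\ref{2.1}) gives
\[
b_{2n}\le e^{-3}b_n+4\ve_n\le e^{-3}.
\]
Hence $V_{2n}\subset V_n$, and $b_n\to0$ uniformly outside $V_{n_0}$. The polynomial $P_{n_0}$ has no zeros on $E$, so $b_{n_0}$ vanishes somewhere in $\Om$, possibly at $\infty$. Thus $b_n\to0$ uniformly on a disk in $\Om$. The functions $\log b_n$ are subharmonic and uniformly bounded above in $\Om$. By the two-constants theorem, $b_n\to0$ locally uniformly in $\Om$. This proves the first assertion.

Let $\Log$ be the principal branch. The function $F+n_0^{-1}\Log(W^{n_0}P_{n_0})$ extends from $E$ to a bounded continuous, hence analytic, branch $F_{n_0}$ of $n_0^{-1}\log P_{n_0}$ on an open set $U_{n_0}\supset E$. Define inductively
\[
U_{2n}:=\left\{z\in U_n:\left|\frac{P_{2n}}{P_n^2}-1\right|<\frac12\right\},\qquad
F_{2n}:=F_n+\frac1{2n}\Log\frac{P_{2n}}{P_n^2}.
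\]
By (\ref{2.1}), $|P_{2n}/P_n^2-1|\le4e^6\ve_n<1/2$ on $V_n$. Therefore $U_{2n}\supset U_{n_0}\cap V_n$, and the last set is $V_n$ for large $n$. On $E$ we have $F_n=F+n^{-1}\Log(W^nP_n)$ by induction. Both inequalities in (\ref{2.2}) follow. \epf

For $z\in V_{n_1}\setminus E$ let $N=N(z)$ be the least $n\ge n_1$ with $b_n(z)<e^{-1}$. Put $N=\infty$ on $E$. By (\ref{2.1}), for $z\in V_{n_1}\setminus E$,
\begin{equation}\label{2.3}
z\in V_N,\qquad u(z)-\re F_N(z)=-\frac{\log b_N(z)}{N}>\frac1N .
\end{equation}

\begin{lemma}\label{lem2}
If $\Om$ is regular, then $F$ has a positive extension with $\delta(s)=o(s)$.
\end{lemma}

\pf{Proof} Now the $b_n$ are continuous and the $V_n$ are open. Let $\chi$ be continuous, $0\le\chi\le1$, with $\chi=0$ on $[0,e^{-2}]$ and $\chi=1$ on $[e^{-1},\infty)$. On $V_{n_1}$ put
\[
F:=F_{n_1}+\sum_{n\ge n_1}\chi(b_n)(F_{2n}-F_n),
\]
where the $n$-th term is zero outside $V_n$. By (\ref{2.2}), the series converges uniformly and defines a continuous extension of $F$. Moreover,
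\begin{equation}\label{2.4}
|F(z)-F_n(z)|\le\frac{8e^6\ve_n}{n}<\frac1{2n},\quad n_1\le n\le N(z).
\end{equation}
With (\ref{2.3}) this gives $g(z)>1/(2N(z))$ off $E$. So the extension is positive on any compact neighborhood $U\subset V_{n_1}$ of $E$.

Given a small $s$, choose $n$ with $1/(4s)<n\le1/(2s)$. Then $N>n$ on $G_s$. Hence $G_s\subset V_n$, and (\ref{2.4}) yields $\delta(s)\preceq\ve_ns$. \epf

\section{Estimates on the level domains}

Up to the proof of Theorem \ref{th1} we assume that $E$ is uniformly perfect and that (iii) holds. We need the following known property of uniformly perfect sets (see \cite{pom}, \cite{anc}). There is $\alpha>0$ such that, if $\z\in E$, $R\le\diam(E)$, and $v\le1$ is continuous in $B(\z,R)$, subharmonic off $E$ and nonpositive on $E$, then
\begin{equation}\label{3.1}
v(z)\preceq(|z-\z|/R)^\alpha,\quad z\in B(\z,R).
\end{equation}

For small $t>0$ choose $H_t$ analytic in $G_{20t}$ with
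\begin{equation}\label{3.2}
\|F-H_t\|_{G_{20t}}<\ve(t)t,\qquad \ve(t)\le10^{-3},\qquad \lim_{t\to0}\ve(t)=0 .
\end{equation}
The function $g_t:=u-\re H_t$ is harmonic in $G_{20t}\setminus E$, and $|g_t-g|<\ve(t)t$. Take a regular value $c_t\in(4t,5t)$ of $g_t$ and let
\[
D_t:=\{z\in G_{20t}:g_t(z)<c_t\},\qquad\mbox{so that}\quad G_{3t}\subset D_t\subset G_{6t}.
\]

\begin{lemma}\label{lem3}
The function $u$ is subharmonic in $\C$. There is $a\in(0,1/2)$ such that for all small $t$:

(i) $D_t$ consists of finitely many Jordan domains with disjoint closures, each of which meets $E$;

(ii) $g<t/10$ on the closure of $B(\z,a\,d(\z,\partial D_t))$ for every $\z\in E$;

(iii) $d(z,\partial D_t)\asymp d(z)$ whenever $t/10\le g(z)\le3t$.
\end{lemma}

\pf{Proof} Consider the function equal to $\max(u,\re H_t+\ve(t)t)$ in $G_{20t}$ and to $u$ elsewhere. It is harmonic near $E$ and equals $u$ where $g>t$. Hence it is subharmonic in $\C$. It tends to $u$ uniformly as $t\to0$, so $u$ is subharmonic.

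The boundary of $D_t$ consists of finitely many disjoint smooth curves. Suppose that one of them is an inner boundary curve of a component. The flux of $g_t$ out of the interior of this curve is negative, whereas the flux of $u$ is nonnegative and that of $\re H_t$ is zero. This is impossible. Each component meets $E$ by the minimum principle, and (i) follows.

To get (ii), apply (\ref{3.1}) to $(g_t-\ve(t)t)/(5t)$ with $R=d(\z,\partial D_t)$.

Let $z$ be as in (iii), and let $\z\in E$ be nearest to $z$. By (ii), $d(z)\ge a\,d(\z,\partial D_t)$, so $d(z,\partial D_t)\preceq d(z)$. Next, extend $c_t-g_t$ from $D_t$ by zero. The resulting function is subharmonic in $B(z,d(z))$, is at most $6t$, exceeds $t/2$ at $z$, and vanishes on the unbounded connected set $\C\setminus D_t$. Beurling's estimate of harmonic measure gives $1\preceq(d(z,\partial D_t)/d(z))^{1/2}$. \epf

Let $\varphi$ map each component of $D_t$ conformally onto the unit disk, sending a point of $E$ to $0$. Put
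\[
\tau:=1-|\varphi|^2,\qquad v:=g_t/t .
\]
By Koebe's theorems,
\begin{equation}\label{3.3}
\frac{\tau}{|\varphi'|}\asymp d(z,\partial D_t),\qquad
\left|\frac{\varphi''}{\varphi'}\right|\preceq\frac1{d(z,\partial D_t)} .
\end{equation}

\begin{lemma}\label{lem4}
Let $\chi\in C_0^\infty(D_t)$ be real, and let $h$ and a real function $\beta$ be smooth near the support of $\chi$. Suppose that near each point of this support either $h$ is analytic, or $\chi=1$ and $\beta=0$. Then
\begin{equation}\label{3.4}
\int\tau e^\beta|h|\chi^2\Delta\beta\le
2\int\tau e^\beta|h|\left(|\nabla\chi|^2-\chi\Delta\chi\right)+\int\tau\chi^2|\Delta h| .
\end{equation}
If $h$ is analytic near the whole support, then
\begin{equation}\label{3.5}
\int\tau\chi^2\frac{|h'|^2}{|h|}\le12\int\tau|h|\left(|\nabla\chi|^2+|\chi\Delta\chi|\right),
\end{equation}
the quotient being zero where $h$ vanishes identically.
\end{lemma}

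\pf{Proof} Let $Y:=\chi^2e^\beta|h|$. Where $h$ is analytic, we have, as distributions,
\[
\Delta Y=e^\beta|h|\left(\chi^2\Delta\beta+2\chi\Delta\chi-2|\nabla\chi|^2
+\bigl|2\nabla\chi+\chi\nabla(\beta+\log|h|)\bigr|^2\right).
\]
Where $\chi=1$ and $\beta=0$, Kato's inequality gives $\Delta Y\ge-|\Delta h|$. Since
\[
\langle\Delta Y,\tau\rangle=-4\int Y|\varphi'|^2\le0,
\]
we obtain (\ref{3.4}) by dropping the square. For (\ref{3.5}), take $\beta=0$, keep the square, and use
\[
\chi^2|h'/h|^2\le2\bigl|2\nabla\chi+\chi\nabla\log|h|\bigr|^2+8|\nabla\chi|^2 .
\]
\epf

We apply Lemma \ref{lem4} on the layers
\[
\La_t:=\{z\in U:|g(z)-t|\le t/20\},
\]
equipped with the densities
\[
m_t:=t^{-2}\left(|\nabla g_{t/2}|^2+|\nabla g_t|^2+|\nabla g_{2t}|^2\right).
\]
By (\ref{3.2}),
\begin{equation}\label{3.6}
v\ge0.47\mbox{ on }\La_{t/2},\qquad v\le1.06\mbox{ on }\La_t,\qquad v\ge1.89\mbox{ on }\La_{2t}.
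\end{equation}
Lemma \ref{lem3}(iii), (\ref{3.3}) and the definition of $m_r$ show that
\begin{equation}\label{3.7}
\frac{\tau}{|\varphi'|}\asymp d,\quad |\nabla v|^2\le4m_r\qquad\mbox{on }\La_r,\quad r\in\{t/2,t,2t\}.
\end{equation}

Fix a smooth convex function $\kappa$ with $\kappa=0$ on $(-\infty,1/4]$ and $\kappa''=1$ on $[1/2,\infty)$. Then
\[
\beta_t:=\kappa(g_{t/2}/t)+\kappa(g_t/t)+\kappa(g_{2t}/t)
\]
is smooth and subharmonic in $D_t$, and
\[
0\le\beta_t\preceq1,\qquad \beta_t=0\mbox{ on }G_{t/5},\qquad \Delta\beta_t=m_t\mbox{ on }\La_t .
\]

Finally, let $\chi_1,\chi_2,\chi_3$ be fixed smooth functions of $v$ with values in $[0,1]$. They equal $1$ for $v$ in $[0.52,1.97]$, $(-\infty,1.97]$, $[1.97,2.03]$, and vanish for $v$ outside $[0.48,2.03]$, $(-\infty,2.03]$, $[1.92,2.08]$, respectively. Since $v$ is harmonic off $E$,
\[
|\nabla\chi_j|^2+|\Delta\chi_j|\preceq|\nabla v|^2 .
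\]
The left-hand side is supported in $\La_{t/2}\cup\La_{2t}$ if $j=1$, and in $\La_{2t}$ if $j=2,3$.

From now on $t$ belongs to the sequence $t_02^{-j}$, $j\ge0$, with a small fixed $t_0$.

\begin{lemma}\label{lem5}
Let $f$ be analytic in $\Om$, $f(z)=O(z^{-n})$ at $\infty$, and
\[
J(t):=\int_{\La_t}|f|e^{nu}\,d\;m_t .
\]
Then $J(2t)\le RJ(t)$, where $R$ does not depend on $f$, $n$ and $t$.
\end{lemma}

\pf{Proof} The function $|f|e^{nu}$ is subharmonic in $\Om$. Take a regular level set of $g_{t_0}$ with value in $(0.99t_0,1.01t_0)$. It lies in the interior of $\La_{t_0}$, it separates $\La_{2t_0}$ from $E$, and $m_{t_0}>0$ on it. The maximum principle and the submean inequality on small disks centered on this set give $J(2t_0)\le R_0J(t_0)$, with $R_0$ independent of $f$ and $n$.

For $A>0$ apply (\ref{3.4}) with
\[
h=\frac{fe^{nH_t}}{\varphi'},\qquad \chi=\chi_1,\qquad \beta=\beta_t+(nt-A)v .
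\]
Here $\Delta\beta=\Delta\beta_t$ and $e^\beta|h\varphi'|=|f|e^{nu}e^{\beta_t-Av}$. By (\ref{3.6}) and (\ref{3.7}),
\begin{equation}\label{3.8}
J(t)\le c_1\left(e^{0.6A}J(t/2)+e^{-0.8A}J(2t)\right),
\end{equation}
where $c_1$ does not depend on $A$, $f$, $n$, $t$. Choose $A$ so large that $R:=2c_1e^{0.6A}$ satisfies $R\ge R_0$ and $c_1e^{-0.8A}R\le1/2$. If $J(2t)\le RJ(t)$, then (\ref{3.8}) gives $J(t)\le RJ(t/2)$. The lemma follows by induction, starting from $t_0$. \epf

\begin{lemma}\label{lem6}
There is $M_0$ such that, if $nt\ge M_0$, then for every polynomial $p$,
\begin{equation}\label{3.9}
\inf_{P\in\bP_n}\|p-e^{-nH_t}P\|_E\preceq e^{-0.8nt}\|p\|_U .
\end{equation}
\end{lemma}

\pf{Proof} Let $\nu$ be a complex measure on $E$ of total variation at most $1$ which annihilates $e^{-nH_t}\bP_n$. By the Hahn--Banach theorem it suffices to estimate $\int p\,d\nu$. We have
\[
f(z):=\int\frac{e^{-nH_t(\z)}\,d\nu(\z)}{z-\z}=O(z^{-n-2})\quad\mbox{at }\infty .
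\]

Fix a smooth radial function $\omega\ge0$ of integral $1$ supported in the unit disk. With $r_\z:=a\,d(\z,\partial D_t)$ put
\[
\nu_*(z):=\int r_\z^{-2}\,\omega\!\left(\frac{z-\z}{r_\z}\right)d\nu(\z),\qquad
k(z):=e^{nH_t(z)}\int\frac{e^{-nH_t(w)}\nu_*(w)}{z-w},
\]
the last integral being taken in $w$. These functions are smooth in $D_t$, and $\db k=\pi\nu_*$. By Lemma \ref{lem3}(ii), $\nu_*$ is supported in $G_{t/10}$. By the mean value property, $k=fe^{nH_t}$ in $D_t\setminus G_{t/10}$, and $\int p\,\nu_*=\int p\,d\nu$.

For $h:=k/\varphi'$ we have $\Delta h=4\pi\partial(\nu_*/\varphi')$. Hence, by (\ref{3.3}),
\[
\int\tau|\Delta h|\preceq\int\bigl(d(z,\partial D_t)|\nabla\nu_*|+|\nu_*|\bigr)\preceq1 .
\]
Let $I(r):=\int_{\La_r}|k|\,d\;m_r$ for $r=t,2t$. Inequality (\ref{3.4}) with $\chi=\chi_2$ and $\beta=\beta_t$ gives
\[
I(t)\preceq1+I(2t).
\]
On both layers $|f|e^{nu}=|k|e^{ntv}$. So Lemma \ref{lem5} and (\ref{3.6}) give
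\[
I(2t)\le Re^{-0.8nt}I(t).
\]
If $M_0$ is large enough, the last two inequalities imply
\begin{equation}\label{3.10}
I(2t)\preceq e^{-0.8nt}.
\end{equation}

Now let $h_1:=pk/\varphi'$, which is analytic near $\La_{2t}$. By Lemma \ref{lem3}(ii) and Koebe's theorem, $|\varphi|\succeq1$ on $\La_{2t}$. Using $\varphi'=-\partial\tau/\overline\varphi$ and integrating by parts twice, we find
\[
\pi\int p\,d\nu=\int p\chi_2\,\db k=-\int h_1\varphi'\,\db\chi_2
=-\int\frac{\tau}{\overline\varphi}\left(h_1'\,\db\chi_2+\frac14h_1\Delta\chi_2\right).
\]
Since $\chi_3=1$ on the support of $\nabla\chi_2$, it follows that
\[
\left|\int p\,d\nu\right|\preceq\int\tau\chi_3^2\frac{|h_1'|^2}{|h_1|}
+\int_{\La_{2t}}\tau|h_1||\nabla v|^2\preceq\|p\|_U\,I(2t).
\]
The last step uses (\ref{3.5}) and (\ref{3.7}). Together with (\ref{3.10}) this proves (\ref{3.9}). \epf

\pf{Proof of Theorem \ref{th1}} Obviously (i) implies (ii), and (ii) implies (iii) by Lemma \ref{lem2}. Assume (iii), and fix a polynomial $p$ and $M\ge M_0$. For each large $n$ choose $t$ with $M\le nt<2M$. Lemma \ref{lem6} provides $P_n\in\bP_n$ with
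\[
\|p-e^{-nH_t}P_n\|_E\preceq e^{-0.8M}\|p\|_U .
\]
By (\ref{3.2}), $n\|F-H_t\|_E\le2M\ve(t)\to0$ as $n\to\infty$. Therefore
\[
\limsup_{n\to\infty}\inf_{P\in\bP_n}\|p-W^nP\|_E\preceq e^{-0.8M}\|p\|_U .
\]
Letting $M\to\infty$, we see that $p$ is approximable. Now (i) follows from Mergelyan's theorem. \epf

\section{Analytic weights and an example}

\pf{Proof of Theorem \ref{th2}} Here $F$ extends analytically to a neighborhood of $E$.

Suppose that $\kap(E)>0$ and that the Mergelyan property holds. We use the notation of Section 2, with $n_1$ so large that $F$ is analytic and bounded near $V_{n_1}$. We claim that
\begin{equation}\label{4.1}
a_n:=n\|F_n-F\|_{V_n}\to0 .
\end{equation}

Let $V:=\{z\in\Om:b_{2n}(z)>e^{-5}\}$. By (\ref{2.1}), $\overline V\subset V_n$. By (\ref{2.2}), the function $2n|F_{2n}-F|$ is at most $2a_n+1$ on $V_n$ and at most $2\ve_n$ on $E$. The function $y:=\ve_n-\log b_{2n}$ is harmonic and nonnegative in $V$, and $y>5$ on $\partial V\cap\Om$. By the maximum principle,
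\[
\log\bigl(2n|F_{2n}-F|\bigr)\le\log(2\ve_n)+\frac y5\log\frac{2a_n+1}{2\ve_n}\quad\mbox{in }V .
\]
On $V_{2n}\setminus E$ we have $y/5<3/4$. Hence
\[
a_{2n}\le(2\ve_n)^{1/4}(2a_n+1),
\]
which implies (\ref{4.1}).

Put $g:=u-\re F$, and choose $n_2>n_1$ with $a_n<1$ for $n\ge n_2$. By (\ref{2.3}), $g(z)>0$ if $z\in V_{n_1}\setminus E$ and $N(z)\ge n_2$. Let $U$ be a neighborhood of $E$ in which $|W^nP_n|>1/2$ for $n_1\le n<n_2$. If $z\in U\setminus E$ and $g(z)\le0$, then for these $n$
\[
b_n(z)=|W^nP_n|(z)\,e^{-ng(z)}>1/2 .
\]
Thus $z\in V_{n_1}$ and $N(z)\ge n_2$, a contradiction. This proves (\ref{1.3}).

For the converse, choose compact neighborhoods $E_j\downarrow E$, each a finite union of disjoint closed smooth Jordan domains, with $E_{j+1}$ in the interior of $E_j$. Take $E_1$ so small that $F$ is analytic near $E_1$ and, if $\kap(E)>0$, that $E_1\subset U$. Let $u_j$ be the function $u$ for the pair $(E_j,W)$.

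If $\kap(E)=0$, then $u_j\to+\infty$ uniformly on $\partial E_1$. Otherwise $u_j\to u$ uniformly there, by Wiener's construction of the solution of the Dirichlet problem and the convergence of Green functions. In either case $u_j-\re F>0$ on $\partial E_1$ for large $j$. This function vanishes on $E_j$, whose complement is connected. By the minimum principle it is positive on $E_1\setminus E_j$.

So $F$ itself is a positive extension from $E_j$, with $\delta(s)=0$. By Theorem \ref{th1}, $(E_j,W)$ has the Mergelyan property. In particular all polynomials are approximable on $E$, and Mergelyan's theorem completes the proof. \epf

\pf{Proof of Theorem \ref{th4}} Let (\ref{1.1}) hold, and let $M:=\sup_n\|W^nP_n\|_E$. Fix $A>0$ and put
\[
r_k:=|z_k-z_0|,\qquad n_k:=\lceil A/|g(z_k)|\rceil,\qquad
X_k(w):=(W^{n_k}P_{n_k})(z_0+r_kw).
\]
Then $n_k\to\infty$. By (\ref{1.2}), for large $k$ the $X_k$ are analytic and uniformly bounded in $|w|<2$.

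Since $E$ is uniformly perfect, any limit of a subsequence takes the value $f(z_0)$ in every annulus $cr\le|w|\le r$ with $r<1$. Hence $X_k\to f(z_0)$ locally uniformly. On the other hand, (\ref{1.2}) gives $|X_k((z_k-z_0)/r_k)|\le Me^{-A}$. Thus $|f(z_0)|\le Me^{-A}$ for every $A$. \epf

We now show that regularity of $\Om$ cannot replace uniform perfectness in Theorem \ref{th1}. Let $r_j:=1/(10j^2)$, $I_j:=[1/j,1/j+l_j]$ with $0<l_j<r_j/4$, and
\[
E:=[-1,0]\cup\bigcup_{j\ge1}I_j,\qquad F:=0\mbox{ on }[-1,0],\qquad F:=i(-1)^jj^{-3/4}\mbox{ on }I_j .
\]
Then $\Om$ is regular and $u=g_\Om$.

Let $g_0$ be the Green function for the complement of $[-1,0]$. Let $\omega_j$ be the harmonic measure of $I_j$ in the complement of $[-1,0]\cup I_j$. If $l_j$ is small enough, then $\|g_0\|_E\,\omega_j\le2^{-j-1}g_0$ on $\partial B(1/j,r_j/2)$, and hence outside this disk. Consequently, on the annulus $A_j:=\{r_j/2\le|z-1/j|\le r_j\}$,
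\[
g_\Om\ge g_0-\|g_0\|_E\sum_i\omega_i\ge g_0/2\succeq j^{-1/2}.
\]

Extend $F$ as a constant to each $B(1/j,r_j/2)$, let it decrease linearly to zero across $A_j$, and put $F=0$ elsewhere. Then $g=g_\Om$, so $G_s$ misses $A_j$ for $j\le cs^{-2}$ with some $c>0$. Let $H=F$ on the disks $B(1/j,r_j/2)$ with these $j$, and $H=0$ on the rest of $G_s$. This $H$ is analytic in $G_s$ and shows that $\delta(s)\preceq s^{3/2}$. Thus (iii) holds.

Suppose that $\|1-W^nP_n\|_E\to0$. Let $j:=\lceil n^{4/3}\rceil$ and $S:=[-1,1/j]$. Each point of $S$ is within $j^{-2}$ of $E\cap S$. By Markov's inequality,
\[
\|P_n\|_S\le\|P_n\|_E+2n^2j^{-2}\|P_n\|_S .
\]
So $\|P_n\|_S$ is bounded, and a second application of Markov's inequality gives $|P_n(1/j)-P_n(1/(j+1))|\to0$. But $P_n-e^{nF}\to0$ uniformly on $E$, so this quantity tends to $2\sin1$. Hence (ii) fails.

\section{Distortion near quasidisks and arcs}

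Let $E$ be as in Theorem \ref{th3}. We fix a component $K$ and keep the notation $\psi$, $\Theta$, $L$, $\eta=\eta_K$. We write $\xi=x+i\theta$ and decrease $x_0$ when necessary. There is a real number $m$ with $L(\xi+2\pi i)=L(\xi)+2\pi im$. By Koebe's theorems,
\begin{equation}\label{5.1}
d(\Theta(\xi))\asymp x|\Theta'(\xi)|,\qquad
d(\Theta(\lambda x+i\theta))\succeq\lambda^2d(\Theta(\xi)),\quad 0<\lambda\le1 .
\end{equation}

\begin{lemma}\label{lem7}
Let $1<|w|\le2$. If $|w'|\ge1$ and $|w-w'|\le C(|w|-1)$, then
\begin{equation}\label{5.2}
|\psi(w)-\psi(w')|\le C'\,d(\psi(w),K),
\end{equation}
where $C'=C'(C,K)$. There is $\alpha>0$ such that for $z\in\partial K$ the set $\psi^{-1}(z)$ has at most two points and
\begin{equation}\label{5.3}
\frac{d(\psi(w),K)}{|\psi(w)-z|}\preceq\left(\frac{|w|-1}{d(w,\psi^{-1}(z))}\right)^\alpha .
\end{equation}
\end{lemma}

\pf{Proof} We have $\psi=\Xi_1\circ\psi_0\circ\Xi_2$, where $\psi_0(w)$ is $w$ or $w+1/w$, the maps $\Xi_1,\Xi_2$ are quasiconformal in $\C$, and $\Xi_2$ preserves the unit disk. Quasiconformal maps of $\C$ distort ratios of distances from a common point at most by fixed powers and constant factors (see \cite[Chapter 3]{aim}). So it suffices to consider $\psi_0(w)=w+1/w$, with $w$ in a bounded set. In this case
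\[
|\psi_0(w)-\psi_0(w')|\asymp|w-w'|\,|w-1/w'|,\qquad
d(\psi_0(w),[-2,2])\asymp(|w|-1)\,|w-1/w| .
\]
Now (\ref{5.2}) follows from $|w-1/w'|\le|w-1/w|+|w-w'|$ and $|w|-1\le|w-1/w|$. For (\ref{5.3}), let $w'$ be the preimage of $z$ nearest to $w$. The other preimage is $1/w'$, so $|w-1/w|\le2|w-1/w'|$. \epf

\begin{lemma}\label{lem8}
Let condition (iii) of Theorem \ref{th1} hold, and put
\[
T:=L-F\circ\Theta,\qquad \gamma:=\re T=g\circ\Theta .
\]
Then, as $x\to0$,
\begin{equation}\label{5.4}
\frac{T(i\theta+xw)-i\im T(x+i\theta)}{\gamma(x+i\theta)}\to w
\end{equation}
uniformly in $\theta$ and locally uniformly in $\Pi:=\{w:\re w>0\}$.
\end{lemma}

\pf{Proof} Take $\xi_k=x_k+i\theta_k$ with $x_k\to0$, so that $\gamma_k:=\gamma(\xi_k)\to0$. Since $\delta(s)=o(s)$, there are $s_k\to0$, $\delta_k>0$ and functions $H^{(k)}$ analytic in $G_{s_k}$ with
\[
\|F-H^{(k)}\|_{G_{s_k}}<\delta_k,\qquad \delta_k/\gamma_k\to0,\qquad s_k/\gamma_k\to\infty .
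\]
Let $T_k:=L-H^{(k)}\circ\Theta$ on $\{\gamma<s_k\}$, and let $S_k$ be the strip $\delta_k<\re w<s_k-\delta_k$.

Work modulo $2\pi i$ in $\xi$. By Green's formula, the total flux of $\re T_k$ through a regular level set with value in $(\delta_k,s_k-\delta_k)$ is $2\pi m$. In particular $m>0$. Since $|\re T_k-\gamma|<\delta_k$, the single-valued function $\exp(T_k/m)$ maps $T_k^{-1}(S_k)$ properly onto an annulus. The value of the flux shows that its degree is one. Hence $T_k$ has an analytic inverse on $S_k$.

Consider
\[
A_k(w):=\frac{T_k(i\theta_k+x_kw)-i\im T(\xi_k)}{\gamma_k}.
\]
By Lemma \ref{lem3}(iii) with $t=g(z)$, we have $g\le6g(z)$ in $B(z,c\,d(z))$ for a fixed $c>0$ and all $z\in\Om$ near $E$. Chaining such disks, we see that $\gamma(i\theta_k+x_kw)=O(\gamma_k)$ on compact subsets of $\Pi$. Thus $A_k$ is defined on any such subset for large $k$, and it differs by $o(1)$ from the left-hand side of (\ref{5.4}). Also $\re A_k\ge-o(1)$ and $A_k(1)\to1$.

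The inverses of the $A_k$ are defined on strips exhausting $\Pi$ and take values in $\Pi$. Along a subsequence, the $A_k$ and their inverses converge to analytic maps $A,A^*:\Pi\to\Pi$ which fix $1$ and satisfy $A\circ A^*=\mathrm{id}$. By the Schwarz lemma, $A$ is a M\"obius automorphism of $\Pi$. Therefore
\[
\re A(w)=\frac{w}{1-\lambda+\lambda w^2},\quad w>0,
\]
for some $\lambda\in[0,1]$, and $\lambda=0$ only for the identity.

If $\re A(2)\le\re A(1)$, then $\lambda\ge1/3$, and so $\re A(4)<\re A(2)$. Since the sequence $\xi_k$ was arbitrary, there is $x_1>0$ such that for $x\le x_1$,
\[
\gamma(2x+i\theta)\le\gamma(x+i\theta)\quad\mbox{implies}\quad\gamma(4x+i\theta)\le\gamma(2x+i\theta).
\]
If some limit $A$ had $\lambda>0$, the first inequality would hold at points with arbitrarily small $x$. Iteration would then bound $\gamma(x+i\theta)$ from below by the minimum of $\gamma$ on $x_1\le\re\xi\le2x_1$. This is impossible, because $\gamma\to0$ uniformly as $x\to0$. So every limit is the identity. \epf

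\pf{Proof of Theorem \ref{th3}} Suppose that the Mergelyan property holds. By Theorem \ref{th1} and Lemma \ref{lem3}, $u$ is subharmonic. By (\ref{5.4}), for small $x$ and $x/2\le x'\le x$,
\[
\gamma(x/2+i\theta)\le\tfrac23\gamma(x+i\theta),\qquad |T(x'+i\theta)-T(x+i\theta)|\le\gamma(x+i\theta).
\]
Hence $T(x+i\theta)$ converges uniformly as $x\to0$. After a change of $\eta$ on a null set the limit is $i\eta(\theta)$, the function $\eta$ is continuous, and
\[
|T(x+i\theta)-i\eta(\theta)|\le3\gamma(x+i\theta).
\]
Apply this inequality at the point $i\theta+x(\ve+iy)$, $|y|\le1$, use (\ref{5.4}), and let $\ve$ be arbitrarily small. We obtain
\[
\eta(\theta+xy)=\im T(x+i\theta)+\gamma(x+i\theta)(y+o(1)),\quad x\to0,
\]
uniformly in $\theta$ and $y$. Thus $\eta$ is strictly increasing and satisfies (\ref{1.4}).

Conversely, let $u$ be subharmonic and let each $\eta_K$ be symmetric. We verify condition (iii) of Theorem \ref{th1} near each $K$ separately. Define
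\[
T(x+i\theta):=\int_0^1\bigl(\eta(\theta+xy)-\eta(\theta-xy)\bigr)dy+\frac i2\int_{-1}^1\eta(\theta+xy)\,dy
\]
and $\gamma:=\re T>0$. Applying (\ref{1.4}) to dyadic values of $y$ and using monotonicity, we get
\[
\eta(\theta+xy)-\eta(\theta)=\bigl(\eta(\theta+x)-\eta(\theta)\bigr)(y+o(1))
\]
uniformly for $|y|\le1$. Direct differentiation now gives, uniformly as $x\to0$,
\begin{equation}\label{5.5}
\frac{\gamma}{\eta(\theta+x)-\eta(\theta)}\to1,\qquad
\frac{xT_x}{\gamma}\to1,\qquad \frac{xT_\theta}{\gamma}\to i .
\end{equation}
In particular, for small $x_0$,
\begin{equation}\label{5.6}
\gamma(\lambda x+i\theta)\le\lambda^{3/4}\gamma(x+i\theta),\quad 0<\lambda\le1,\ x\le x_0 .
\end{equation}

Extend $F$ by $F\circ\Theta:=L-T$; the right-hand side has period $2\pi i$. The periodic analytic function $L(\xi)-m\xi$ has bounded real part, so it belongs to the Hardy class $H^2$ near $x=0$. Its boundary values $F(\psi(e^{i\theta}))+i\eta(\theta)-im\theta$ are continuous. Hence it is continuous up to $x=0$. It follows that the extension of $F$ is continuous. It is positive, since $g\circ\Theta=\gamma$. By (\ref{5.1}) and (\ref{5.5}), outside $K$,
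\begin{equation}\label{5.7}
|\nabla F|\preceq|\nabla u|+\frac gd,\qquad |\db F|=o\!\left(\frac gd\right)\quad\mbox{as }d\to0 .
\end{equation}

In the interior of $K$ we have $|F'|=|\nabla u|$. The gradient of the continuous subharmonic function $u$ is locally square integrable. So is $g/d$, by (\ref{5.1}) and (\ref{5.6}). Thus $F$ is continuous near $K$ and belongs to the Sobolev class $W^{1,2}$ off $\partial K$. Circles and segments are removable for continuous $W^{1,2}$ functions, and quasiconformal changes of variable preserve this class. Hence $F\in W^{1,2}$ near $K$. As $\partial K$ has zero area, the distribution $\db F$ is the function estimated in (\ref{5.7}), extended by zero on $K$.

Let $s$ be small. Divide a period of $\theta$ into intervals $I_j$, with lengths $l_j$ and midpoints $\theta_j$, on which $\eta$ has increments between $s$ and $2s$. The function $\eta$ is quasisymmetric, so (\ref{5.5}) gives $\gamma(l_j+i\theta)\asymp s$ on $I_j$. By (\ref{5.6}), there is a constant $C\ge1$ such that
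\[
s<\gamma(Cl_j+i\theta)\preceq s,\quad\theta\in I_j .
\]
Let $G$ be the part of $G_s$ around $K$. Then $G\setminus K$ is covered by the sets
\[
R_j:=\Theta\bigl(\{x+i\theta:0<x<Cl_j,\ \theta\in I_j\}\bigr).
\]
Put $\z_j:=\Theta(2Cl_j+i\theta_j)$ and $\rho_j:=d(\z_j)$. The image under $\Theta$ of $B(2Cl_j+i\theta_j,l_j/2)$ misses $G$. By Koebe's theorem and (\ref{5.2}),
\begin{equation}\label{5.8}
|z-\z_j|\succeq\rho_j\quad(z\in G),\qquad |\z-\z_j|\preceq\rho_j\quad(\z\in R_j).
\end{equation}

For $z\in G$ and a positive integer $N$ define, integrating in $\z$,
\[
b(z):=\frac1\pi\sum_j\int_{R_j\cap G}\frac{\db F(\z)}{z-\z}\left(\frac{\z-\z_j}{z-\z_j}\right)^N .
\]
Each kernel differs from the Cauchy kernel by a function analytic for $z\in G$. So $F-b$ is analytic in $G$, and it remains to show that $\|b\|_G=o(s)$ for a suitable fixed $N$.

Consider the part of $R_j$ where $2^{-k-1}Cl_j\le x<2^{-k}Cl_j$. There $g\preceq2^{-3k/4}s$ and $d\succeq4^{-k}\rho_j$, by (\ref{5.6}) and (\ref{5.1}). The integral of $d^{-2}$ over this part is $\preceq2^k$. With $p=11/5$ we obtain
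\[
\int_{R_j}\left(\frac gd\right)^p\preceq s^p\rho_j^{2-p}\sum_{k\ge0}2^{-k/4}.
\]
By H\"older's inequality and (\ref{5.8}),
\begin{equation}\label{5.9}
\int_{R_j}\frac{g(\z)}{d(\z)|z-\z|}\preceq s .
\end{equation}

Let $z_0\in\partial K$ be nearest to $z\in G$. By (\ref{5.8}),
\[
|\z_j-z_0|\le2|\z_j-z|+\rho_j\preceq|\z_j-z| .
\]
Regard the $I_j$ as arcs of the unit circle. Let $n_j$ be the least number of whole arcs lying between $I_j$ and a point of $\psi^{-1}(z_0)$. Inequality (\ref{5.3}) and the quasisymmetry of $\eta$ give
\[
\frac{\rho_j}{|z-\z_j|}\preceq(1+n_j)^{-\alpha'}
\]
with a fixed $\alpha'>0$. Each value of $n_j$ occurs a bounded number of times. Take $N>1/\alpha'$. Then (\ref{5.7})--(\ref{5.9}) yield
\[
|b(z)|\le o(s)\sum_j(1+n_j)^{-\alpha'N}=o(s)
\]
uniformly in $G$. Hence $\delta(s)=o(s)$, and Theorem \ref{th1} completes the proof. \epf

\begin{thebibliography}{99}

\bibitem{anc} Ancona A. (1986)
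On strong barriers and an inequality of Hardy for domains in $\mathbf R^n$,
J. London Math. Soc. (2) 34, 274--290.

\bibitem{aim} Astala K., T. Iwaniec and G. Martin (2009)
Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane,
Princeton University Press, Princeton.

\bibitem{ber} Berndtsson B. (1992)
Weighted estimates for $\db$ in domains in $\C$,
Duke Math. J. 66, 239--255.

\bibitem{beuahl} Beurling A. and L. Ahlfors (1956)
The boundary correspondence under quasiconformal mappings,
Acta Math. 96, 125--142.

\bibitem{clw} Charpentier S., N. Levenberg and F. Wielonsky (2024)
Weighted holomorphic polynomial approximation,
arXiv:2401.11955.

\bibitem{dyn} Dyn'kin E. M. (1993)
The pseudoanalytic extension,
J. Anal. Math. 60, 45--70.

\bibitem{garsul} Gardiner F. P. and D. P. Sullivan (1992)
Symmetric structures on a closed curve,
Amer. J. Math. 114, 683--736.

\bibitem{gar} Garnett J. B. (1981)
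Bounded Analytic Functions,
Academic Press, New York.

\bibitem{kui} Kuijlaars A. B. J. (1996)
The role of the endpoint in weighted polynomial approximation with varying weights,
Constr. Approx. 12, 287--301.

\bibitem{pom} Pommerenke Ch. (1979)
Uniformly perfect sets and the Poincar\'e metric,
Arch. Math. 32, 192--199.

\bibitem{pri} Pritsker I. E. (1998)
Polynomial approximation with varying weights on compact sets of the complex plane,
Proc. Amer. Math. Soc. 126, 3283--3292.

\bibitem{pvs} Pritsker I. E. and R. S. Varga (1997)
The Szeg\H{o} curve, zero distribution and weighted approximation,
Trans. Amer. Math. Soc. 349, 4085--4105.

\bibitem{pv} Pritsker I. E. and R. S. Varga (1998)
Weighted polynomial approximation in the complex plane,
Constr. Approx. 14, 475--492; announced in Electron. Res. Announc. Amer. Math. Soc. 3 (1997), 38--44.

\bibitem{ran} Ransford T. (1995)
Potential Theory in the Complex Plane,
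Cambridge University Press, Cambridge.

\bibitem{saftot} Saff E. B. and V. Totik (1997)
Logarithmic Potentials with External Fields,
Springer-Verlag, Berlin.

\bibitem{tot} Totik V. (1994)
Weighted Approximation with Varying Weight,
Lecture Notes in Math. 1569, Springer-Verlag, Berlin.

\bibitem{totvar} Totik V. and P. P. Varj\'u (2007)
Smooth equilibrium measures and approximation,
Adv. Math. 212, 571--616.

\end{thebibliography}
\end{document}
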